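\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{conv}[proposition]{Convention}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On the degree of zero-separating invariants of a non-cyclic finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Cziszter and Domokos that, in a non-modular representation of a non-cyclic finite group $G$, the origin is cut out by invariants of degree at most $|G|/q$, where $q$ is the least prime dividing $|G|$. The invariants are obtained by covering an orbit with bases. No structure theory of finite groups is used.

\noindent 2020 MSC: 13A50 (Primary) 05B35, 20C15 (Secondary)

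\noindent Keywords: polynomial invariants, degree bounds, basis exchange
\end{abstract}

\section{Introduction}

Let $G$ be a finite group whose order is invertible in the field $\F$. The number $\sigma(G)$ is the least $d$ such that in every representation of $G$, each non-zero vector is separated from the origin by a polynomial invariant of degree at most $d$. Classically $\sigma(G)\le |G|$, with equality for cyclic groups. The main theorem of Cziszter and Domokos on this number \cite[Theorem 7.1]{cziszter-domokos} says that every non-cyclic $G$ satisfies $\sigma(G)\le |G|/q$, where $q$ is the least prime divisor of $|G|$.

Their proof has three parts. Two reduction lemmas, for subgroups and for quotients, show that $\sigma(G)/|G|\le\sigma(K)/|K|$ for each subquotient $K$ of $G$. Frattini quotients and Burnside's theorem on groups with cyclic Sylow subgroups then supply a subquotient $Z_p\times Z_p$ or a non-abelian subquotient $Z_p\rtimes Z_r$, with $p,r$ prime. Finally $\sigma$ is computed for these groups, in the second case from the list of irreducible representations and a lemma on zero-sum sequences. Elmer and Kohls \cite{elmer-kohls} later reproved the reduction lemmas in all characteristics and simplified the passage to direct summands, but they quote the theorem itself from \cite{cziszter-domokos}. We know of no other proof.

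In this note all three parts are replaced by one argument from linear algebra, applied to $G$ itself. By Lemma~\ref{lemma:cover}, an orbit of at most $kn$ vectors that spans an $n$-dimensional space is a union of $k$ bases. Each basis lies on an affine hyperplane missing the origin, and multiplying the equations of these hyperplanes leads to a separating invariant of degree at most $k$ (Proposition~\ref{prop:orbit}). The bound of Cziszter and Domokos follows at once, in its full generality, as Theorem~\ref{thm:main}. The only results quoted are the two textbook facts recalled in Section~\ref{sec:prel}. Earlier work related to the covering argument is discussed in Remark~\ref{remark:credit}.

\section{Preliminaries}\label{sec:prel}

All $G$-modules are finite dimensional over $\F$. For a $G$-module $V$ let $\F[V]$ be the symmetric algebra of $V^*$, with the action $f^g(v)=f(gv)$. This action preserves degrees, so the homogeneous components of an invariant are invariants.

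Write $\sigma(G,V)$ for the least positive integer $d$ such that the homogeneous invariants of degrees $1,\dots,d$ have no common zero other than $0$ in $\bar\F\otimes V$, where $\bar\F$ is an algebraic closure of $\F$. Then $\sigma(G)$ is the supremum of $\sigma(G,V)$ over all $G$-modules $V$. (By the Nullstellensatz, the condition on $d$ amounts to $\F[V]^G$ being a finite module over the subalgebra generated by these invariants. Both descriptions appear in \cite{cziszter-domokos}.)

The invariants of a given degree are the solutions of a system of linear equations over $\F$, so $\sigma(G,V)$ does not change when scalars are extended to $\bar\F$. Hence the following convention loses nothing when we bound $\sigma(G)$ from above.

\begin{conv}
From now on $\F$ is algebraically closed, and $|G|\neq 0$ in $\F$.
\end{conv}

Under this convention we have the following two facts.
\begin{itemize}
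\item \emph{Maschke's theorem}: every $G$-module is a direct sum of irreducible ones.
\item \emph{Frobenius' theorem}: the dimension of an irreducible $G$-module divides $|G|$.
\end{itemize}
See \cite[\S1.4 and \S6.5]{serre}, together with \cite[\S15.5]{serre} in positive characteristic.

\section{Upper bound for a spanning orbit}

\begin{lemma}\label{lemma:cover}
Let $X$ be a $G$-orbit spanning the $G$-module $V$, and let $k$ be a positive integer with $k\dim V\ge |X|$. Then $X$ is the union of $k$ bases of $V$, not necessarily disjoint.
\end{lemma}

\begin{proof}
Consider $k$-tuples $\mathcal B=(B_1,\dots,B_k)$ of bases of $V$ contained in $X$. Call a tuple \emph{optimal} if it covers as many points of $X$ as possible, and suppose that an optimal tuple misses a point $x\in X$. Since $k\dim V\ge|X|$, it covers some point $y$ at least twice. Translating this tuple by an element of $G$ that sends $x$ to $y$, we get an optimal tuple $\mathcal C=(C_1,\dots,C_k)$ that misses $y$.

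Fix $y$ and $\mathcal C$. Among the optimal tuples covering $y$ at least twice, choose $\mathcal B$ with $\sum_i|B_i\cap C_i|$ maximal. The tuples $\mathcal B$ and $\mathcal C$ cover equally many points and only $\mathcal B$ covers $y$, so some $C_j$ contains a point $z$ missed by $\mathcal B$. As $C_j$ is linearly independent, $z$ is not in the span of $B_j\cap C_j$. Hence some $w\in B_j\setminus C_j$ has a non-zero coefficient in the expansion of $z$ in the basis $B_j$, and replacing $w$ by $z$ in $B_j$ gives a basis again.

The new tuple gains the point $z$, so by optimality of $\mathcal B$ it no longer covers $w$. In particular $w\ne y$, because $y$ was covered at least twice. Thus the new tuple is optimal, still covers $y$ at least twice, and has a larger value of $\sum_i|B_i\cap C_i|$. This contradicts the choice of $\mathcal B$.
\end{proof}

\begin{proposition}\label{prop:orbit}
Suppose that the orbit of $v$ spans the $G$-module $V$, and let $k$ be a positive integer with $k\dim V\ge|Gv|$. Then some homogeneous invariant of positive degree at most $k$ does not vanish at $v$.
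\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:cover} we have $Gv=B_1\cup\dots\cup B_k$ with bases $B_i$ of $V$. Let $\ell_i$ be the linear form taking the value $1$ at every element of $B_i$. The polynomial
\[ f:=1-(1-\ell_1)\cdots(1-\ell_k) \]
has degree at most $k$, has no constant term, and equals $1$ on $Gv$. So the invariant $\sum_{g\in G}f^g$ has degree at most $k$, has no constant term, and takes the value $|G|\neq0$ at $v$. One of its homogeneous components is as required.
\end{proof}

\begin{remark}\label{remark:credit}
(i) No novelty is claimed for the statement of Lemma~\ref{lemma:cover}. It also follows from the theorem of Horn \cite{horn} and Rado \cite{rado}, extended to matroids by Edmonds \cite{edmonds}: a finite set $X$ of vectors is a union of $k$ independent sets if and only if $|Y|\le k\dim\mathrm{span}(Y)$ for all $Y\subseteq X$. For an orbit, this condition is checked by averaging $|gB\cap Y|$ over $g\in G$, where $B\subseteq X$ is a basis. The observation that transitivity forces such inequalities goes back to Narayanan and Vartak \cite{narayanan-vartak}; see also the discussion of edge-transitive graphs in \cite{devriendt-mulas}. The direct proof above uses the usual basis exchange, and it exploits transitivity as in the classical treatment of matchings in vertex-transitive graphs \cite[\S3.5]{godsil-royle}.

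(ii) Nagel and Trok \cite[Section 4]{nagel-trok}, in their work on the regularity of point schemes, also pass from a partition into independent sets to a union of hyperplanes avoiding a given point. The contribution of the present note is to apply this device to an orbit and the origin.
\end{remark}

\section{The bound on $\sigma(G)$ for non-cyclic groups}

\begin{theorem}[Cziszter and Domokos]\label{thm:main}
Let $G$ be a non-cyclic finite group of order invertible in the base field, and let $q$ be the least prime dividing $|G|$. Then
\[ \sigma(G)\le\frac{|G|}{q}. \]
\end{theorem}

\begin{proof}
Given a non-zero vector $v$ in a $G$-module $V$, we need a homogeneous invariant of positive degree at most $|G|/q$ that does not vanish at $v$. By Maschke's theorem, $v$ has non-zero image under an equivariant projection onto some irreducible summand. Invariants of that summand pull back to invariants of $V$ of the same degree, so we may assume that $V$ is irreducible. (This is the argument of \cite[Proposition 3.3]{elmer-kohls}.)

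If $\dim V=1$, then the image of $G$ in $GL(V)=\F^\times$ is cyclic. Its order $e$ is therefore a proper divisor of $|G|$, so $e\le|G|/q$. For any non-zero $\ell\in V^*$, the invariant $\ell^e$ does not vanish at $v$.

If $\dim V>1$, then $\dim V\ge q$ by Frobenius' theorem. The orbit $Gv$ spans $V$ by irreducibility, so Proposition~\ref{prop:orbit} applies with $k=|G|/q$.
\end{proof}

\begin{remark}
(i) Frobenius' theorem serves only to pass from $\dim V>1$ to $\dim V\ge q$. For groups of even order it is not needed.

(ii) Taking $k=|G|/\dim V$ in Proposition~\ref{prop:orbit} gives the sharper inequality
\[ \sigma(G,V)\le\frac{|G|}{\dim V}\qquad\text{for every irreducible $G$-module $V$}, \]
which we have not found in the literature. For example, let $G=Z_p\rtimes Z_d$ with $p$ prime and $Z_d$ acting faithfully. An irreducible $G$-module either factors through $Z_d$ or has dimension $d$, so $\sigma(G)\le p$. This is the upper bound obtained from zero-sum sequences in \cite[Proposition 6.2]{cziszter-domokos}, where it is also shown to be attained.
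\end{remark}

\end{document}
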